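\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\Per}{\operatorname{Per}}

\title[Discrete-time Hawkes process with memory three]{The phase diagram of the discrete-time Hawkes process with inhibition and memory of length three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the integer-valued process in which, given the past, $\tilde X_n$ is Poisson distributed with parameter
\[
(a\tilde X_{n-1}+b\tilde X_{n-2}+c\tilde X_{n-3}+\lambda)_+,\qquad a,b,c\in\R,\ \lambda>0 .
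\]
We determine its asymptotic behavior for all parameters outside a critical set of measure zero. The process is geometrically ergodic if $\gamma<1$ and transient if $\gamma>1$, where $\gamma$ is the growth rate of the recurrence $y_n=(ay_{n-1}+by_{n-2}+cy_{n-3})_+$. Outside an oscillatory region, $\gamma$ is given by an elementary formula, which proves a conjecture of Costa, Maillard and Muraro apart from its critical case. Inside that region, $\gamma$ is governed by a monotone circle map on the boundary of an invariant polygon. In contrast with memory two, the critical set has infinitely many algebraic faces, no finite system of polynomial inequalities describes the stable phase, and the process can be transient although the linear recurrence is stable.
\end{abstract}

\section{Introduction}

This paper is concerned with exact conditions for the stability of Hawkes processes with inhibition. A Hawkes process \cite{Hawkes} with rectified intensity is a point process $N$ whose conditional intensity is
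\[
\Lambda(t)=\Big(\lambda+\int_{-\infty}^{t}h(t-s)\,N(\mathrm ds)\Big)_+ .
\]
Positive values of $h$ model excitation and negative values model inhibition.

For signed $h$, the classical conditions are only sufficient. Br\'emaud and Massouli\'e \cite{BM} require $\|h\|_1<1$. Costa, Graham, Marsalle and Tran \cite{CGMT} require $\|h^+\|_1<1$, for compactly supported $h$. Raad and L\"ocherbach \cite{RL} showed in a two-population model that inhibition can stabilize the process well beyond such conditions. On the other hand, Baeumer and Kresin \cite{BK} recently proved that stationarity is undecidable for networks with arbitrarily many components. It is therefore natural to ask in which families of models the phase diagram can be determined, and what it looks like there.

Costa, Maillard and Muraro \cite{CMM1} introduced for this purpose the discrete-time model
\[
\tilde X_n\sim\mathcal P\big((a_1\tilde X_{n-1}+\dots+a_p\tilde X_{n-p}+\lambda)_+\big),
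\]
where $\mathcal P(\rho)$ is the Poisson law. For $p=2$ they showed that the stable and transient phases are separated by three algebraic arcs. They raised the classification for $p>2$ as a hard open problem, tied to the unknown structure of the recurrence $y_n=(a_1y_{n-1}+\dots+a_py_{n-p})_+$.

In \cite{CMM2} they obtained partial results for $p=3$, with coefficients $a,b,c$. The process is geometrically ergodic if $a_++b_++c_+<1$, or if $b,c<0$ and the polynomial $t^3-at^2-bt-c$ has negative discriminant. It is transient if $a,b<0$ and $c>1$, or if $b>1$ and $ab+c<0$. They conjectured that $b<0$ can be relaxed to $b\le1$ in the second result. The same recurrence underlies the dynamic Tobit model of econometrics, for which sufficient conditions based on joint spectral radii are known \cite{BD,DMW}.

Here we classify the case $p=3$ for all parameters except the critical ones. Stability is decided by the growth rate $\gamma$ of the deterministic recurrence, and we describe $\gamma$ in the whole parameter space. That $\gamma<1$ implies stability is a standard fluid limit argument, in the spirit of \cite{Dai}. The converse is the main difficulty, since the fastest deterministic solution might be destroyed by noise, or be out of reach of the process. We show that neither happens.

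In the hardest region of parameters, we reduce the dynamics to a circle map on the boundary of a polygon. The polygon is dual to one of those used by Dmitriev and Dynkin \cite{DD} to locate eigenvalues of stochastic matrices. Invariant polygons and mode locking in related planar maps were studied by Szalai and Osinga \cite{SO}; see also \cite{Simpson}. Our main new argument pairs a solution with the time reversal of another one. It shows that a periodic solution with more zeros grows at least as fast. Together with an inequality between Jacobians, this forces the fastest solutions to be attracting.

\section{Notations, definitions and results}

\subsection{Definition and main result}

Fix $a,b,c\in\R$ and $\lambda>0$, and let $\N=\{0,1,\dots\}$. We consider a process with initial values in $\N$ such that, for $n\ge1$ and conditionally on the past,
\[
\tilde X_n\sim\mathcal P\big((a\tilde X_{n-1}+b\tilde X_{n-2}+c\tilde X_{n-3}+\lambda)_+\big).
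\]
Its deterministic counterpart is the recurrence
\begin{equation}\label{rec}
y_n=(ay_{n-1}+by_{n-2}+cy_{n-3})_+
\end{equation}
with non-negative initial data. The vector $(y_n,y_{n-1},y_{n-2})$ evolves under the map
\[
F(x_0,x_1,x_2)=\big((ax_0+bx_1+cx_2)_+,\,x_0,\,x_1\big)
\]
of $\R_+^3$. Let $|x|$ be the $\ell^1$ norm and let $\|F^n\|$ be the maximum of $|F^nx|$ over $x\in\R_+^3$ with $|x|=1$. As $F$ is positively homogeneous, this sequence is submultiplicative, and we can define the \emph{growth rate}
\[
\gamma=\gamma(a,b,c)=\lim_{n\to\infty}\|F^n\|^{1/n}.
\]
The substitution $y_n\mapsto t^ny_n$ gives
\begin{equation}\label{scale}
\gamma(ta,t^2b,t^3c)=t\,\gamma(a,b,c),\qquad t>0 .
\end{equation}
Define the subsets of the parameter space
\[
\mathcal R=\{\gamma<1\},\qquad \mathcal T=\{\gamma>1\},\qquad \mathcal C=\{\gamma=1\}.
\]
By \eqref{scale}, the \emph{critical set} $\mathcal C$ has Lebesgue measure zero, and each of its points lies on the boundary of both $\mathcal R$ and $\mathcal T$.

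\begin{theorem}\label{thm:main}
For every $\lambda>0$ and every initial condition, the following holds.
\begin{itemize}
\item If $(a,b,c)\in\mathcal R$, then $\tilde X_n$ converges in law.
\item If $(a,b,c)\in\mathcal T$, then $\tilde X_n+\tilde X_{n+1}+\tilde X_{n+2}\to\infty$ almost surely.
\end{itemize}
\end{theorem}

\subsection{The associated Markov chain}

The sequence $X_n=(\tilde X_n,\tilde X_{n-1},\tilde X_{n-2})$ is a Markov chain on $\N^3$. The state $0$ can be reached from any state in three steps, and the chain stays there with probability $e^{-\lambda}$. Hence the chain is irreducible and aperiodic in the sense of \cite{DMPS}. Note that some states may be unreachable from $0$. Theorem~\ref{thm:main} follows at once from the next result.

\begin{theorem}\label{thm:class}\
\begin{itemize}
\item If $(a,b,c)\in\mathcal R$, the chain is geometrically ergodic: there are an invariant probability $\pi$ and $\beta>1$ such that $\beta^nd_{TV}(\operatorname{Law}(X_n),\pi)\to0$ for every initial state.
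\item If $(a,b,c)\in\mathcal T$, the chain is transient: from any initial state, it almost surely visits each state finitely many times.
\end{itemize}
\end{theorem}

\subsection{The growth rate}

Set
\[
A=\begin{pmatrix}a&b&c\\1&0&0\\0&1&0\end{pmatrix},\qquad P(t)=\det(tI-A)=t^3-at^2-bt-c .
\]
Let $\theta$ be the largest positive root of $P$, with $\theta=0$ if there is none. The \emph{oscillatory region} $\cO$ is the set of parameters for which $\theta>0$ and the two other roots are non-real or negative, and both have modulus larger than $\theta$. On $\cO$ we have $c>0$.

\begin{theorem}\label{thm:gamma}\
\begin{enumerate}
\item If $(a,b,c)\notin\cO$, then $\gamma=\max\big(\theta,\sqrt{b_+}\big)$.
\item If $(a,b,c)\in\cO$, then $K=\bigcap_{k\ge0}A^k\R_+^3$ is a polyhedral cone. Every non-zero orbit of $F$ ends up in $\partial K$ or in the ray through $(\theta^2,\theta,1)$. On the circle $S$ of rays of $\partial K$, the map $F$ induces a continuous non-decreasing map $f$ of degree one. Let $\omega$ be its rotation number.
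\begin{itemize}
\item If $\omega$ is irrational, then $|F^nx|^{1/n}\to\gamma$ for every $x\in\partial K\setminus\{0\}$.
\item If $\omega$ is rational with denominator $q$, then $F^qx=\gamma^qx$ along every periodic orbit of $f$ for which the corresponding solution of \eqref{rec} has the largest number of zeros per period.
\end{itemize}
In particular, let $(y_n)$ be the solution with $(y_0,y_{-1},y_{-2})=(1,0,0)$. If $y_{q-2}=y_{q-1}=0$ for some $q\ge3$, then $\gamma=y_q^{1/q}$.
\end{enumerate}
\end{theorem}

We orient $S$ like the boundary of the triangle $(1,0,0)$, $(0,1,0)$, $(0,0,1)$.

\begin{corollary}
Let $(a,b,c)\notin\cO$, which holds for instance whenever $c\le0$. The chain is geometrically ergodic if $b<1$ and $P$ has no root in $[1,\infty)$. It is transient if $b>1$ or if $P$ has a root in $(1,\infty)$.
\end{corollary}

For $c=0$ this is the theorem of \cite{CMM1}. If $c<0$ and $P$ has negative discriminant, then its only real root is negative. The conjecture of \cite{CMM2} is therefore true for $b<1$. Its remaining case $b=1$ belongs to $\mathcal C$.

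Our last result shows that no similar formula exists on $\cO$.

\begin{theorem}\label{thm:shape}\
\begin{enumerate}
\item No non-zero polynomial vanishes on $\mathcal C$. Hence, for any $\lambda$, the set of parameters for which the chain has an invariant probability is not semialgebraic.
\item Each rational $\omega\in(\frac14,\frac13)$, with denominator $q$, is the rotation number on some open subset of $\cO$ that meets $\mathcal C$ and on which $\gamma^q$ is a polynomial in $(a,b,c)$.
\item For $(a,b,c)=(1.7,-1.7,0.85)$, all roots of $P$ lie in the open unit disc, and yet the chain is transient.
\end{enumerate}
\end{theorem}

For memory two, stability of the linear recurrence implies stability of the process \cite{CMM1}. Part (3) shows that this stops at memory three. A destabilizing effect of truncation was observed numerically in \cite{BD}, for a Tobit model with a unit root.

We prove recurrence in Section~\ref{sec:rec}, Theorem~\ref{thm:gamma} in Section~\ref{sec:gamma} and transience in Section~\ref{sec:trans}. Theorem~\ref{thm:shape} is proved in the appendix. Throughout, we write
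\[
e=(1,0,0),\qquad \Pi x=(0,x_1,x_2),\qquad r(x)=\max(0,-ax_0-bx_1-cx_2).
\]
Thus $Fx=Ax+r(x)e$, and $Fx=\Pi Ax$ when $r(x)>0$. We call a step with $r(x)>0$ a \emph{truncation}. If $\theta>0$, the linear form $L(x)=x_0+(\theta-a)x_1+(c/\theta)x_2$ satisfies
\begin{equation}\label{L}
L(Ax)=\theta L(x),\qquad L(Fx)=\theta L(x)+r(x).
\end{equation}
The letter $C$ denotes constants that may change from line to line.

\section{Proof of Theorem \ref{thm:class}: recurrence}\label{sec:rec}

\subsection{Foster--Lyapounov drift criterion}

We use the following consequence of \cite[Theorem 15.1.3]{DMPS}; see also \cite[Section 3.1]{CMM2}.

\begin{prop}\label{prop:drift}
Suppose that $V:\N^3\to[1,\infty)$ and $\varepsilon\in(0,1)$ are such that $\E_x[V(X_1)]$ is finite for all $x$, and at most $(1-\varepsilon)V(x)$ outside a finite set. Then the chain is geometrically ergodic.
\end{prop}

\begin{lemma}\label{lem:basic}\
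\begin{enumerate}
\item For $s>\gamma$, there is a Lipschitz, positively homogeneous function $U$ on $\R_+^3$ with $U(x)\ge|x|$ and $U(Fx)\le sU(x)$.
\item $\gamma=\sup_x\limsup_n|F^nx|^{1/n}$.
\item For each $n$ there is $C_n$ such that $\E_x|X_n-F^nx|^2\le C_n(1+|x|)$ for all $x\in\N^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $m\ge1$ with $\|F^m\|\le s^m$ and set $U(x)=\sum_{k<m}s^{-k}|F^kx|$.

(2) The supremum is clearly at most $\gamma$. If it is less than $s$, then each unit vector $x$ satisfies $|F^nx|<s^n$ for some $n\ge1$. This is an open condition, so $n$ can be bounded by compactness. Concatenating such time intervals gives $\|F^n\|\le Cs^n$.

(3) The Poisson parameter is at most $C(1+|x|)$, and differs from the first coordinate of $Fx$ by at most $\lambda$. This gives the case $n=1$. The general case follows by induction, since $F$ is Lipschitz and $\E_x|X_n|\le C_n'(1+|x|)$.
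\end{proof}

\subsection{The region $\mathcal R$}

Let $\gamma<s<1$ and $V=1+U$. By Lemma~\ref{lem:basic},
\[
\E_x[V(X_1)]\le1+sU(x)+C(1+|x|)^{1/2}.
\]
The right-hand side is at most $\frac{1+s}2V(x)$ outside a finite set, so Proposition~\ref{prop:drift} applies.

\section{Proof of Theorem \ref{thm:gamma}: the growth rate}\label{sec:gamma}

\subsection{Outside the oscillatory region}

If $\theta>0$, then $y_n=\theta^n$ solves \eqref{rec}, so $\gamma\ge\theta$. For $b>0$ we have
\begin{equation}\label{Pb}
P(\sqrt b)=-(ab+c).
\end{equation}
If $\sqrt{b_+}>\theta$, it follows that $ab+c<0$, and then $F^2(b,0,1)=b\,(b,0,1)$. Hence $\gamma\ge\max(\theta,\sqrt{b_+})$.

By Lemma~\ref{lem:basic}(2), it remains to bound the growth of each solution $(y_n)$. A solution that is eventually positive solves the linear recurrence from some time on. By Pringsheim's theorem, its growth rate is then a positive root of $P$. We may thus assume that at some time $n$ the state is $(0,u,w)\ne0$. Then
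\[
y_{n+1}=(bu+cw)_+,\qquad y_{n+2}=(ay_{n+1}+cu)_+ .
\]

If $b\le0$ and $c\le0$, both terms vanish and the solution dies out.

Suppose that $b>0$ and $ab+c\le0$. If $c\le0$, then $y_{n+1}\le bu$. If $c>0$, then $a<0$ and $y_{n+1}\ge bu$. In both cases $y_{n+2}=0$. By induction every second term vanishes and the others are multiplied by $b$, so the growth rate is at most $\sqrt b$.

In the remaining cases, either $b\le0<c$, or $b>0$ and $ab+c>0$. Then $\theta>\sqrt{b_+}$, since $P(0)<0$ in the first case and by \eqref{Pb} in the second. By scaling we assume $\theta=1$, and we write
\[
P(t)=(t-1)(t^2-\alpha t+c),\qquad a=1+\alpha,\quad b=-\alpha-c .
\]
We have $1-\alpha+c=P'(1)\ge0$ and $1+\alpha+c=1-b>0$. Moreover $c\le1$. Indeed, if $c>1$, these two inequalities leave only a root larger than $1$, or a pair of roots as in the definition of $\cO$. The differences $d_n=y_n-y_{n-1}$ satisfy
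\[
d_n=\max(\alpha d_{n-1}-cd_{n-2},\,-y_{n-1}).
\]
We show in each of three subcases that $(y_n)$ grows subexponentially.

\subsubsection{Subcase $c\le0$}
Here $|\alpha|+|c|\le1$ and $|d_n|\le|\alpha||d_{n-1}|+|c||d_{n-2}|$. So $(d_n)$ is bounded.

\subsubsection{Subcase $c>0$ and $\alpha\le0$}
The form $Q_n=(1+c)(d_n^2+d_{n-1}^2)-2\alpha d_nd_{n-1}$ is positive definite. A linear step changes it by $-(1-c)(d_n-d_{n-2})^2\le0$. A truncation then raises $d_n$ to $-y_{n-1}$. At that value,
\[
\tfrac12\,\partial Q_n/\partial d_n=-(1+c+\alpha)y_{n-1}+\alpha y_{n-2}\le0 .
\]
By convexity in $d_n$, the truncation does not increase $Q_n$. So $(d_n)$ is bounded.

\subsubsection{Subcase $c>0$ and $\alpha>0$}
Two steps after $(0,u,w)$, the state is $(bu+cw)_+Ae+cu\,e$. If all roots of $P$ are real, they are positive. Then $A^ke\in\R_+^3$ for all $k\ge0$, since the coefficients of $1/(t^3P(1/t))$ are positive. No further truncation occurs, and we are done.

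Otherwise, let $\zeta$ be a non-real root, so that $|\zeta|^2=c\le1$ and $\alpha<2$. The complex linear form $z(x)=x_0-(1+\bar\zeta)x_1+\bar\zeta x_2$ satisfies $z(Ax)=\zeta z(x)$ and $z(e)=1$. Write $L_n$ and $z_n$ for the values of $L$ and $z$ along the solution. By \eqref{L} and the above form of the state, $L_n>0$ from some time on. Put $h_n=z_n/L_n$ and $t_n=L_n/L_{n-1}-1\ge0$. Then
\begin{equation}\label{h}
\zeta h_{n-1}=h_n+t_n(h_n-1).
\end{equation}
If $t_n>0$, the state at time $n$ has the form $(0,u,w)$ with $au+bw\le0$. This reads $(1+\alpha)u\le(\alpha+c)w$, so $w\ge u$. A direct computation gives
\[
|z_n|^2-L_n\operatorname{Re}z_n=(1-\alpha+c)u^2+(1-\alpha/2)(w-u)L_n\ge0 .
\]
Thus $\operatorname{Re}h_n\le|h_n|^2$, and \eqref{h} yields
\[
|h_{n-1}|^2\ge|h_n|^2+t_n^2|h_n-1|^2 .
\]
This also holds when $t_n=0$. Now $x_0/L(x)$ is an affine function of $z(x)/L(x)\in\mathbb C$. It equals $1$ at the point $1$, and it vanishes at $h_n$ when $t_n>0$. So $|h_n-1|$ is bounded below at those times. Hence $(h_n)$ is bounded and $\sum t_n^2<\infty$, which gives $\log L_n=O(\sqrt n)$. Since $L,\operatorname{Re}z,\operatorname{Im}z$ form a basis of linear forms, part (1) of Theorem~\ref{thm:gamma} is proved.

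\subsection{The invariant cone}

For the rest of this section, $(a,b,c)\in\cO$. Since $c>0$, the matrix $A$ is invertible and $Fx\ne0$ for $x\neq0$. For $k\ge0$, let $\ell_k(x)$ be the first coordinate of $A^{-k}x$, and let $g_k=\ell_k(e)$. Then
\[
\ell_k(x)=x_k\quad(k=0,1,2),\qquad \ell_{k+1}(Ax)=\ell_k(x),\qquad K=\{\ell_k\ge0\text{ for all }k\}.
\]
Let $v=(1,\theta^{-1},\theta^{-2})$. The forms $p_k=\theta^k\ell_k$ lie in the affine plane of forms taking the value $1$ at $v$. They are an orbit of the affine bijection $T:p\mapsto\theta\,p\circ A^{-1}$ of this plane. The linear part of $T$ has positive determinant, spectral radius less than $1$ and no positive eigenvalue. The fixed point of $T$ is $p_\infty=L/L(v)$, where $L(v)=P'(\theta)/\theta^2>0$.

\begin{lemma}\label{lem:polygon}
There are $N\ge3$ and coprime $i,j\ge1$ with $i+j=N$ such that:
\begin{enumerate}
\item The convex hull $\Gamma$ of $\{p_k:k\ge0\}$ is a polygon with vertices $p_0,\dots,p_{N-1}$, and $p_\infty$ is in its interior.
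\item The neighbors of the vertex $p_0$ are $p_i$ and $p_j$. The point $p_N$ lies in the triangle $p_ip_0p_j$, off the side $[p_i,p_j]$. The polygon $T\Gamma$ has the same vertices as $\Gamma$, in the same cyclic order, except that $p_N$ replaces $p_0$.
\item $g_i\ge0$, $g_j\ge0$ and $g_N>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The linear functionals that are non-negative on all the vectors $p_k-p_\infty$ form a closed convex cone, invariant under the adjoint of the linear part of $T$. It contains no line, because $p_0,p_1,p_2$ are affinely independent. If it were non-zero, the Perron--Frobenius theorem would give a positive eigenvalue. So $p_\infty$ is interior to $\Gamma$. As $p_k\to p_\infty$, the set $\Gamma$ is a polygon and the $p_k$ are distinct. Since $T\Gamma\subset\Gamma$, if $p_{k+1}$ is a vertex then so is $p_k$. This proves (1).

Let $p_i,p_j$ be the neighbors of $p_0$. The vertices of $T\Gamma$ are $p_1,\dots,p_N$. So $p_N$ lies in $\Gamma$ but not in the convex hull of $p_1,\dots,p_{N-1}$, which gives (2). As $T$ preserves orientation, the shift $k\mapsto k+1$ modulo $N$ preserves the cyclic order of the vertices of $\Gamma$. The neighbors of $p_k$ therefore have indices $k\pm i$ modulo $N$. Hence $j=N-i$ and $\gcd(i,N)=1$.

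The affine function $p\mapsto p(e)$ vanishes on the line $p_1p_2$ and is positive at $p_0$. This line joins two vertices other than $p_0$, so it cannot strictly separate $p_0$ from one of its neighbors. Together with (2), this proves (3).
\end{proof}

By duality, $K$ is a pointed polyhedral cone with $v$ in its interior, and $L>0$ on $K\setminus\{0\}$. Its faces of dimension two are
\[
E_k=K\cap\{\ell_k=0\},\qquad 0\le k<N,
\]
arranged in the same cyclic order as the $p_k$. We use the same letters for the corresponding closed arcs of $S$. A solution of \eqref{rec} with states in $K$ vanishes exactly when its state is in $E_0$.

\begin{lemma}\label{lem:absorb}
We have $F^N(\R_+^3)\subset K$ and $F(K)\subset K$. Every $x\in K\setminus\R_+v$ enters $E_0$ after a number of steps that is locally bounded in $x$.
\end{lemma}

\begin{proof}
Let $n\ge2$ and suppose that $\ell_k(x)\ge0$ for $0\le k\le n$. We claim that $\ell_k(Fx)\ge0$ for $0\le k\le n+1$, which gives the two inclusions. We know that $\ell_k(Ax)\ge0$ for $1\le k\le n+1$, so we may assume $r(x)>0$ and $k\geq1$. If $g_k\ge0$, then $\ell_k(Fx)=\ell_k(Ax)+r(x)g_k\ge0$.

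If $g_k<0$, the form $\ell_k-g_k\ell_0$ is a positive multiple of a point of $\Gamma$. This point vanishes at $e$, so it lies on the line $p_1p_2$. As $p_1$ and $p_2$ are vertices, it lies in $[p_1,p_2]$. Therefore
\[
\ell_k(Fx)=\ell_k(\Pi Ax)=(\ell_k-g_k\ell_0)(Ax)\ge0 .
\]

Now let $x\in K\setminus\R_+v$. The sequence $\theta^{-n}A^nx$ is unbounded and $L$ is constant along it, so it leaves $K$. The first exit time $n$ is locally bounded, since $K$ is closed. At that time $\ell_0(A^nx)<0$, so $F^nx\in E_0$.
\end{proof}

We next describe $F$ on $\partial K$. The cone $AK=\{\ell_k\ge0,\ k\ge1\}$ is dual to $T\Gamma$, and $K=AK\cap\{\ell_0\ge0\}$. Its faces are $AE_{k-1}\subset\{\ell_k=0\}$ for $1\le k\le N$. By Lemma~\ref{lem:polygon}(2), we have $AE_{k-1}=E_k$ for $k\notin\{i,j,N\}$, and $\ell_0\le0$ on $AE_{N-1}$. For $x\in E_{k-1}$ we thus obtain
\begin{equation}\label{steps}
\begin{cases}
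Fx=\Pi Ax\in E_0&\text{if }k=N,\text{ or if }k\in\{i,j\}\text{ and }r(x)>0,\\
Fx=Ax\in E_k&\text{otherwise.}
\end{cases}
\end{equation}
So $F$ induces a continuous map $f:S\to S$, and every orbit of $f$ returns to $E_0$ infinitely often.

\begin{lemma}
The map $f$ is non-decreasing and has degree one.
\end{lemma}

\begin{proof}
Write $F=R\circ A$ with $R(x)=x+\max(0,-x_0)e$. The map $A$ sends $\partial K$ onto $\partial(AK)$. It preserves orientation, since $\det A>0$ and $Av=\theta v$. On $\partial(AK)$, the map $R$ fixes $E_1\cup\dots\cup E_{N-1}$, and sends the complementary arc onto $E_0$ with its endpoints fixed. It suffices to show that the fibers of $R$ on this arc are connected.

The fiber of $x\in E_0$ is the intersection of $\partial(AK)$ with the half-line $\{x-te:t\ge0\}$. If $x$ is interior to $AK$, this is a single point. Otherwise $x$ is an endpoint of $E_0$, say $\ell_i(x)=0$, and then $\ell_i(x-te)=-tg_i$. By Lemma~\ref{lem:polygon}(3), the half-line either leaves $AK$ at once or stays in the plane $\{\ell_i=0\}$. In both cases the fiber is connected.
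\end{proof}

The \emph{corners} of $S$ are the extreme rays of $K$, together with the two rays that $A$ sends to the endpoints of $E_0$. Between consecutive corners, $F$ is linear. If $g_k=0$ for some $k\in\{i,j\}$, the arc $E_{k-1}\cap\{r>0\}$ is mapped to an endpoint of $E_0$, and we call it \emph{flat}. On the other arcs between corners, $f$ is injective.

\subsection{Periodic orbits}

We recall the classical theory of continuous non-decreasing circle maps of degree one; see \cite[Chapter 3]{ALM}. If $\omega$ is irrational, $f$ is semiconjugate to the rotation by a monotone map, and so has a unique invariant probability. Suppose now that $\omega=k/q$ in lowest terms. Then:
\begin{itemize}
\item The set $\Per$ of fixed points of $f^q$ is non-empty. Each periodic orbit has period $q$ and is ordered like an orbit of the rotation by $k/q$.
\item The points of two distinct periodic orbits alternate around $S$.
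\item On each component of $S\setminus\Per$, the iterates of $f^q$ converge monotonically to one of the endpoints, the same for all points of the component.
\end{itemize}
For a ray $\xi\in\Per$, define the \emph{multiplier} $\mu(\xi)$ by $F^qx=\mu(\xi)x$ for $x\in\xi$. Let $\nu(\xi)$ be the number of points of its orbit in $E_0$, that is, the number of zeros per period.

Our main tool is the symmetric bilinear form
\[
B(x,x')=x_0x_0'+bx_1x_1'+c(x_1x_2'+x_2x_1').
\]
It is the classical symmetrizer of the companion matrix. One checks directly that
\begin{equation}\label{B}
B(Ax,x')=B(x,Ax'),\qquad B(e,x)=x_0 .
\end{equation}

\begin{lemma}\label{lem:duality}
If $\xi,\eta\in\Per$ and $\nu(\xi)\le\nu(\eta)$, then $\mu(\xi)\le\mu(\eta)$.
\end{lemma}

\begin{proof}
Let $(y_m)_{m\in\Z}$ and $(z_m)_{m\in\Z}$ be the solutions of \eqref{rec} given by $\xi$ and $\eta$. Denote their states by $Y_m$ and $Z_m$. Since $E_0$ is an arc, the zeros of $y$ are the $m$ for which $mk$ belongs to a certain block of $\nu(\xi)$ consecutive residues modulo $q$. The same holds for $z$, with a block of length $\nu(\eta)$. The reflection of a block is a block, and $k$ is invertible modulo $q$. So we can choose $n$ such that
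\begin{equation}\label{align}
y_m=0\ \Longrightarrow\ z_{n-m}=0\qquad\text{for all }m\in\Z .
\end{equation}
Set $W_m=B(Y_m,Z_{n-m})$. By \eqref{B},
\[
W_{m+1}-W_m=r(Y_m)\,z_{n-m-1}-r(Z_{n-m-1})\,y_m .
\]
If $r(Y_m)>0$ then $y_{m+1}=0$, so the first term always vanishes by \eqref{align}. Hence $(W_m)$ is non-increasing.

Choose $m$ with $z_{n-m}>0$ and $z_{n-m-1}=0$. Then $y_m>0$ by \eqref{align}, and
\[
W_m=y_mz_{n-m}+c\,y_{m-1}z_{n-m-2}>0 .
\]
Since $W_{m+q}=W_m\,\mu(\xi)/\mu(\eta)$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:g}
If $g_i>0$ and $g_j>0$, then $g_ig_j\le g_N$.
\end{lemma}

\begin{proof}
Since $g_1=g_2=0$, we have $i,j\ge3$. Thus $AE_0=E_1$, which shows that $bx_1+cx_2\ge0$ on $E_0$. For $x,x'\in E_0$, it follows that
\begin{equation}\label{Bpos}
B(x,x')=x_1(bx_1'+cx_2')+cx_2x_1'\ge0 .
\end{equation}
By \eqref{B}, $\ell_k(x)=B(A^{-k}e,x)$. Put $u=\Pi A^{-i}e$ and $w=\Pi A^{-j}e$. Then
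\[
g_N=B(A^{-i}e,A^{-j}e)=g_ig_j+B(u,w).
\]
On the plane $\{x_0=0\}$ we have $\ell_i=B(u,\cdot)$ and $\ell_j=B(w,\cdot)$, and $E_0$ is the sector where both are non-negative. On this plane, define $Hx=(0,x_1,-x_2-bx_1/c)$. Then
\[
B(Hx,x')=c(x_1x_2'-x_2x_1'),\qquad B(Hx,Hx')=-B(x,x').
\]
The vectors $x=Hu$ and $x'=-Hw$ therefore satisfy $\ell_i(x)=\ell_j(x')=0$ and $\ell_j(x)=\ell_i(x')$. So they are both in $E_0$ or both in $-E_0$. By \eqref{Bpos}, $B(u,w)=B(x,x')\ge0$.
\end{proof}

The next lemma says that the dynamics on $S$ never leads from a faster periodic orbit to a slower one.

\begin{lemma}\label{lem:key}
Let $I$ be a component of $S\setminus\Per$, with endpoints $\eta$ and $\xi$. If $f^q$ moves the points of $I$ towards $\xi$, then $\mu(\eta)\le\mu(\xi)$.
\end{lemma}

\begin{proof}
Suppose that $\mu(\xi)<\mu(\eta)$. Then $\nu(\xi)<\nu(\eta)$ by Lemma~\ref{lem:duality}.

\emph{Step 1: itineraries.} Since periodic orbits alternate, one that contains an endpoint of $E_0$ maximizes $\nu$. So the orbit of $\xi$ contains no endpoint of $E_0$. Consequently it avoids the flat arcs and the two corners mapped to these endpoints. It also avoids the extreme rays of $K$. Indeed, if the orbit contains an extreme ray outside $E_0$, then the previous point of the orbit is its image under $A^{-1}$. This is again an extreme ray, and going backwards we reach an endpoint of $E_0$.

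The map $f^q$ fixes $\eta$ and moves the points of $I$ away from it. So it is not constant on any subarc of $I$ ending at $\eta$. Choose such an open subarc $I_0$ so small that the arcs $f^m(I_0)$, $0\le m\le q$, contain no corner. These arcs are non-degenerate, and none of them is flat for $m<q$. Moreover $I_0$ and $f^q(I_0)$ lie in the same face.

Thus both $I_0$ and $\xi$ follow a periodic sequence of faces. By \eqref{steps}, it is made of loops $E_0,E_1,\dots,E_{l-1},E_0$ of length $l\in\{i,j,N\}$. Let $n_l$ and $n_l'$ be the numbers of loops of length $l$ per period, for $I_0$ and $\xi$ respectively. Put $\delta_l=n_l-n_l'$.

\emph{Step 2: counting loops.} Both periods equal $q$, so
\[
i(\delta_i+\delta_N)+j(\delta_j+\delta_N)=0 .
\]
As $i$ and $j$ are coprime, $\delta_i+\delta_N=jt$ and $\delta_j+\delta_N=-it$ for some $t\in\Z$. Hence $\delta_i-\delta_j=Nt$.

For $l\in\{i,j\}$, the numbers $n_l$ and $n_l'$ count the visits to the arc $E_{l-1}\cap\{r>0\}$. For a point of $I_0$ close to $\eta$, the first $q$ iterates alternate with the orbit of $\xi$. So $|\delta_i|,|\delta_j|\le1$. As $N\ge3$, we get $t=0$ and
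\[
\delta_i=\delta_j=-\delta_N=:\delta .
\]
All the arcs $f^m(I_0)$ lie on the same side of the points $f^m(\eta)$. So, with at most one exception per period, $f^m(\eta)\in E_0$ implies $f^m(I_0)\subset E_0$. Therefore
\[
n_i+n_j+n_N\ge\nu(\eta)-1\ge\nu(\xi)=n_i'+n_j'+n_N',
\]
which means that $\delta\in\{0,1\}$.

\emph{Step 3: Jacobians.} Equip the plane $\{\ell_l=0\}$ with the area form $\det(w,\cdot,\cdot)/\ell_l(w)$, which does not depend on the choice of $w$ outside the plane. For these forms, $A:\{\ell_{l-1}=0\}\to\{\ell_l=0\}$ has Jacobian $c$, and $\Pi:\{\ell_l=0\}\to\{\ell_0=0\}$ has Jacobian $g_l$. On $I_0$, and on a neighborhood of $\xi$ in $S$, the map $F^q$ is thus a linear map of a plane. The two determinants are
\[
D=c^qg_i^{n_i}g_j^{n_j}g_N^{n_N}\qquad\text{and}\qquad D'=c^qg_i^{n_i'}g_j^{n_j'}g_N^{n_N'} .
\]
If $\delta=0$, then $D=D'$. If $\delta=1$, then $n_i,n_j\ge1$, and $g_i,g_j>0$ because no flat arc is used. In that case $D/D'=g_ig_j/g_N\le1$ by Lemma~\ref{lem:g}.

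A linear map of the plane with determinant $D$ acts on rays with derivative $D/\mu^2$ at an eigenray of eigenvalue $\mu$. Since $\eta$ repels the points of $I$ and $\xi$ attracts them,
\[
\mu(\eta)^2\le D\le D'\le\mu(\xi)^2 .
\]
This is a contradiction.
\end{proof}

\subsection{End of the proof}

By Lemma~\ref{lem:absorb}, every non-zero orbit ends up in $\partial K$ or in $\R_+v$. On $\R_+v$ the growth rate is $\theta$, and on $\partial K$ it is at least $\theta$ by \eqref{L}. By Lemma~\ref{lem:basic}(2), $\gamma$ is therefore the supremum of the growth rates on $\partial K$.

Now $\log(|F^nx|/|x|)$ is a Birkhoff sum of a continuous function on $S$. If $\omega$ is irrational, its averages converge uniformly to a constant, by unique ergodicity. This constant must be $\log\gamma$. If $\omega$ is rational, every orbit of $f$ converges to a periodic one, so $\gamma^q=\max_{\Per}\mu$. By Lemma~\ref{lem:duality}, this maximum is attained wherever $\nu$ is maximal.

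Finally, suppose that the solution started from $e$ has $y_{q-2}=y_{q-1}=0$. Then the ray of $e$ is periodic, so its orbit lies in $S$. This orbit contains $(0,0,1)$, which must be an endpoint of $E_0$ since $K\subset\R_+^3$. So it maximizes $\nu$, and $\gamma^q=y_q$. This completes the proof of Theorem~\ref{thm:gamma}.

For the proof of transience we need the following consequence of Lemma~\ref{lem:key}.

\begin{prop}\label{prop:J}
There are $q\ge1$ and a set $J$, equal to $S$ or to a closed arc, with the following properties. The set $f^q(J)$ lies in the interior of $J$ relative to $S$, and $(|F^{qn}x|/|x|)^{1/(qn)}\to\gamma$ uniformly on the rays of $J$.
\end{prop}

\begin{proof}
If $\omega$ is irrational, take $J=S$ and $q=1$. Suppose that $\omega$ is rational. The function $\mu$ is continuous on $\Per$. It takes finitely many values, being an eigenvalue of a product of $q$ matrices from $\{A,\Pi A\}$. So the set $M=\{\mu=\gamma^q\}$ is open and closed in $\Per$.

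If $M=\Per$, take $J=S$. Otherwise, let $(\eta_-,\eta_+)$ be a component of the complement of $\Per\setminus M$ that meets $M$. Let $\xi_-$ and $\xi_+$ be the first and last points of $M$ in this arc. Then $(\eta_-,\xi_-)$ and $(\xi_+,\eta_+)$ are components of $S\setminus\Per$. By Lemma~\ref{lem:key}, $f^q$ moves their points towards $\xi_-$ and $\xi_+$ respectively. Let $J\supset[\xi_-,\xi_+]$ be a closed arc with one endpoint in each of them. Then $f^q$ maps $J$ into its interior.

In both cases, every $f^q$-invariant probability on $J$ is carried by $M$. The Birkhoff averages thus have the same integral for all invariant probabilities, and so they converge uniformly.
\end{proof}

\section{Proof of Theorem \ref{thm:class}: transience}\label{sec:trans}

Let $\gamma>1$. A recurrent state would communicate with $0$, so it suffices to show that $0$ is transient. By Theorem~\ref{thm:gamma}, one of the following cases occurs:
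\begin{itemize}
\item Case T1: $\gamma=\theta$.
\item Case T2: $\gamma=\sqrt b>\theta$.
\item Case T3: $(a,b,c)\in\cO$.
\end{itemize}
We call a state \emph{reachable} if the chain started from $0$ visits it with positive probability. We use repeatedly that a Poisson variable can always be $0$, and can take any value if its parameter is positive.

Identify the rays of $\R_+^3$ with the points of the simplex $\Sigma$, and a subset of $\Sigma$ with the union of its rays, origin excluded. A \emph{trap} is a non-empty open subset $\cU$ of $\Sigma$ such that, for some $m\ge1$, the map $F^m$ sends $\cU$ into a compact subset of $\cU$, and $|F^mx|\ge2|x|$ on $\cU$.

\begin{lemma}\label{lem:trap}
Let $\cU$ be a trap. Suppose that there are $x^*\in\N^3$ and $k\ge0$ such that $F^kx^*\in\cU$ and all integer multiples of $x^*$ in $\N^3$ are reachable. Then the chain is transient.
\end{lemma}

\begin{proof}
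There is $\varepsilon>0$ such that, for $x\in\cU$, any point of $\R_+^3$ within distance $\varepsilon|x|$ of $F^mx$ lies in $\cU$ and has norm at least $\frac32|x|$. By Lemma~\ref{lem:basic}(3) and Chebyshev's inequality, for $x\in\cU\cap\N^3$,
\[
\P_x\big(X_m\in\cU,\ |X_m|\ge\tfrac32|x|\big)\ge1-C/|x| .
\]
Summing a geometric series, we get $\P_x(|X_{mn}|\to\infty)>0$ for all large $x\in\cU\cap\N^3$. Such states are reachable, by Lemma~\ref{lem:basic}(3) applied to large multiples of $x^*$.

So, starting from $0$, the chain tends to infinity with positive probability along some arithmetic progression of step $m$. If $0$ were recurrent, the chain would almost surely make infinitely many stays of length $m$ at $0$. This is a contradiction.
\end{proof}

\subsection{Case T1}

Choose $\theta<s'<s<\theta^{3/2}$, and let $U$ be given by Lemma~\ref{lem:basic}(1) for $s'$. Start the chain from the reachable state $ke$, with $k$ large. Write $X_n=F(X_{n-1})+\varepsilon_ne$, and let
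\[
G_n=\big\{|\varepsilon_m|\le(ks^m)^{2/3}\text{ for }1\le m\le n\big\}.
\]
On $G_n$ we have $U(X_n)\le s'U(X_{n-1})+C(ks^n)^{2/3}$. For large $k$, an induction gives $U(X_n)\le U(e)ks^n$ on $G_n$. By Lemma~\ref{lem:basic}(3),
\[
\P(G_{n-1}\setminus G_n)\le C(ks^n)^{-1/3}.
\]
Hence $\bigcap_nG_n$ has positive probability for large $k$. On this event, \eqref{L} gives $L(X_n)\ge\theta L(X_{n-1})-|\varepsilon_n|$, and so
\[
\theta^{-n}L(X_n)\ge k-k^{2/3}\sum_{m\ge1}(s^{2/3}/\theta)^m\ge k/2
\]
for all $n$, if $k$ is large. The chain then never returns to $0$.

\subsection{Case T2}

Here $b>1$, and $ab+c<0$ by \eqref{Pb}. For $x$ near the ray of $(b,0,1)$, put $w=bx_0+cx_1>0$. The successive images of $x$ are
\[
(0,x_0,x_1),\qquad(w,0,x_0),\qquad(0,w,0),\qquad w\,(b,0,1).
\]
So a small neighborhood of this ray is a trap, for a large even $m$. Every state $(w,0,k)$ is reachable, along the path
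\begin{equation}\label{path}
0\to(k,0,0)\to(0,k,0)\to(w,0,k).
\end{equation}
Lemma~\ref{lem:trap} applies.

\subsection{Case T3}

\subsubsection{Subcase $a<0$ and $b<0$}
This is treated in \cite{CMM2}, and we include the short argument. Solutions satisfy $y_n\le cy_{n-3}$, so $c>1$. Near the ray of $e$ we have $F^3x=cx_0e$. A small neighborhood of this ray is therefore a trap, and the states $ke$ are reachable.

\subsubsection{Subcase $a\ge0$ or $b\ge0$}
Since $c>0$, the map $F$ induces a continuous map of $\Sigma$, which extends $f$ and which we also denote by $f$. If $\xi$ is close to $S$, then $f^N(\xi)$ is a ray of $K$ close to $S$. By Lemma~\ref{lem:absorb} and compactness, there are an open neighborhood $\mathcal V$ of $S$ in $\Sigma$ and an integer $n_0$ such that $f^{n_0}(\mathcal V)\subset S$.

Take $J$ and $q$ from Proposition~\ref{prop:J}. Let $m\ge n_0$ be a multiple of $q$ such that $|F^mx|>2|x|$ on $J$. Define
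\[
\cU=\big\{\xi\in\mathcal V:\ f^m(\xi)\in\operatorname{int}_SJ,\ \text{ and }|F^mx|>2|x|\text{ for }x\in\xi\big\}.
\]
This set is open in $\Sigma$, it contains $J$, and $f^m$ maps it into $J$. So it is a trap.

Let $x\ne0$ be a point on a ray of $J$, say $x\in E_k$. Since $A^{-1}K\subset K$, the point $x'=A^{-k}x$ lies in $E_0$ and $F^kx'=x$. By continuity and homogeneity, $F^kx^*\in\cU$ for some integer vector $x^*$ whose first coordinate is $0$.

It remains to see that all states $(0,u,w)$ are reachable. If $a\ge0$, use the path
\[
0\to(w,0,0)\to(u,w,0)\to(0,u,w).
\]
If $b\ge0$, follow \eqref{path} with $k$ so large that $aw+ck>0$, and continue to $(u,w,0)$ and $(0,u,w)$. Lemma~\ref{lem:trap} now concludes the proof of Theorem~\ref{thm:class}.

\section{Perspectives and open problems}

\subsubsection*{Critical behavior}
Our results say nothing about the chain on $\mathcal C$. On a face carrying an attracting periodic orbit, it is natural to compare the amplitude with a critical branching process with immigration. The critical points with irrational rotation number seem harder.

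\subsubsection*{Generalization of the model}
The Poisson law plays a minor role. Consider the dynamic Tobit model
\[
Y_n=(\lambda+aY_{n-1}+bY_{n-2}+cY_{n-3}+\varepsilon_n)_+,
\]
with $\lambda\in\R$ and i.i.d.\ innovations of finite variance and full support. Lemma~\ref{lem:basic}(3) holds, and every open subset of $\R_+^3$ or of the ray $\R_+e$ is reachable. Moreover, $0$ is reached in three steps with probability bounded below on bounded sets, so these can replace finite sets. Sections~\ref{sec:rec} and~\ref{sec:trans} then apply, and give the same two phases $\mathcal R$ and $\mathcal T$.

For longer memory, Section~\ref{sec:rec} is unchanged and the symmetrizer $B$ still exists. The reduction to a circle is lost, however, and with it the alignment \eqref{align}. We do not know whether $\gamma>1$ implies transience for $p=4$.

\appendix

\section{The shape of the critical set}

We prove the three parts of Theorem~\ref{thm:shape}. Below, $(y_n)$ is the solution of \eqref{rec} started from $e$.

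\subsection*{Proof of (1)}
Let $k\ge1$, $\frac{\pi}{2k+1}<\psi<\frac{\pi}{2k-1}$, $a,c>0$ and $b=-4c\sin^2(\psi/2)/a$. The sequences
\[
u_m=c^m\,\frac{\cos((m+\frac12)\psi)}{\cos(\psi/2)},\qquad w_m=ac^m\,\frac{\sin((m+1)\psi)}{\sin\psi}
\]
satisfy $u_0=1$, $w_0=a$, and
\[
u_{m+1}=bw_m+cu_m,\qquad w_{m+1}=au_{m+1}+cw_m .
\]
Both are positive for $m<k$, and $u_k<0$.

Suppose that $a^3/c$ is small enough, locally uniformly in $\psi$. Then $aw_m+bu_m<0$ for $m<k$. Also $a^2<3|b|$ and $P(c^{1/3})>0$. So $P$ is increasing and $\theta^3<c$, which shows that the parameters are in $\cO$. The solution $(y_n)$ reads
\[
u_0,\,w_0,\,0,\ \dots,\ u_{k-1},\,w_{k-1},\,0,\,0,\,cw_{k-1}.
\]
By Theorem~\ref{thm:gamma},
\[
\gamma^{3k+1}=ac^k\,\frac{\sin k\psi}{\sin\psi}.
\]
Thus $\mathcal C$ contains the points with $a=a_k(\psi,c):=c^{-k}\sin\psi/\sin k\psi$, for $(\psi,c)$ in a non-empty open set, on which $c$ is large.

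Let $Q$ be a polynomial vanishing on $\mathcal C$. Substituting $b=2c(\cos\psi-1)/a$ and multiplying by a power of $a$ gives a polynomial $\tilde Q(a,\cos\psi,c)$. For each $k$, the expression $\tilde Q(a_k(\psi,c),\cos\psi,c)$ is a rational function of $(\cos\psi,c)$. It vanishes on an open set, hence identically. If $c>1$ and $\psi/\pi$ is irrational, the numbers $a_k(\psi,c)$ take infinitely many values. So $\tilde Q(\cdot,\cos\psi,c)=0$ for all such $(\psi,c)$, and $Q=0$.

By Theorem~\ref{thm:class} and \eqref{scale}, $\mathcal C$ lies in the boundary of the set of parameters admitting an invariant probability. The boundary of a semialgebraic set is contained in an algebraic hypersurface, so this set is not semialgebraic.

\subsection*{Proof of (2)}
Take $b=-2$, $c=1$ and $a\in[0,1]$. Then $P$ is increasing and $P(1)>0$, so the parameters are in $\cO$. For any $b<0<c$,
\[
c\,\ell_3=\ell_0-a\ell_1+|b|\ell_2,\qquad
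c\,\ell_4=\frac a{|b|}\ell_0+\Big(1-\frac{a^2}{|b|}\Big)\ell_1+\Big(|b|-\frac{ac}{|b|}\Big)\ell_3 .
\]
The three coefficients in the second identity are non-negative on our segment of parameters, and near each of its points with $a>0$. There $K=\{\ell_0,\ell_1,\ell_2,\ell_3\ge0\}$. Identifying $S$ with a fixed circle by projection from $(1,1,1)$, we see that $f$ depends continuously on the parameters. It has no fixed point, since $(y_n)$ would otherwise have a non-zero multiple that is identically zero on the corresponding orbit; more directly, a fixed ray lies in $E_0$, and $F$ fixes no ray with $x_0=0$. We use the lift $\tilde f$ whose displacement lies in $(0,1)$.

For $a=0$, the orbit of $e$ is $e,(0,1,0),(0,0,1)$, so $\omega=\frac13$. For $a=1$, it is $e,(1,1,0),(0,1,1),(0,0,1)$, so $\omega=\frac14$. Let $k/q\in(\frac14,\frac13)$ be in lowest terms, and let $\xi\in S$ be the ray of $(0,1,1)$. The quantity $\tilde f^q(\xi)-\xi-k$ is positive at $a=0$ and negative at $a=1$. So it vanishes at some $a_*\in(0,1)$.

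For this parameter, $F(0,1,1)=(0,0,1)$ and $F(0,0,1)=e$. Hence $F^{q-2}e$ is a multiple of $(0,1,1)$, and $y_{q-2}=y_{q-1}=0$. Both zeros are truncations. For the second one this is clear. For the first, note that $A^{-1}(0,1,1)=(1,1,2-a_*)$ is interior to $K$, so it is not on the orbit.

These two zeros therefore persist for all nearby parameters. There $\gamma^q=y_q$, and $\omega=k/q$ by continuity. The continuous function $y_q$ coincides at each point with one of finitely many polynomials, which are homogeneous for the scaling \eqref{scale}. So it equals one of them on a non-empty open set. Saturating this set under the scaling, which does not change $\omega$, proves (2).

\subsection*{Proof of (3)}
Here $P$ is increasing and $P(0.85)<0<P(1)$. Its real root $\theta$ thus lies in $(0.85,1)$, and its two other roots have squared modulus $0.85/\theta<1$. On the other hand,
\[
(y_0,\dots,y_5)=(1,\ 1.7,\ 1.19,\ 0,\ 0,\ 1.0115).
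\]
So $F^5e=1.0115\,e$ and $\gamma>1$. The chain is transient by Theorem~\ref{thm:class}.

\end{document}
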